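\documentclass[10pt,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ASCD}{\operatorname{ASCD}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}

\begin{document}

\title[Minimal Degrees and Lyapunov Exponents]
{Minimal Degrees and Lyapunov Exponents on Complete K\"ahler Manifolds: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
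We give short proofs of two theorems of Y.~Shi, conjectured by Yang, on minimal degrees of holomorphic functions and volume forms under nonnegative bisectional curvature. The main step is a formula in the case of maximal volume growth: the least degree of a holomorphic function with prescribed nonzero differential at a point is one plus the Lyapunov exponent of that differential along the K\"ahler-Ricci flow. Its proof applies the three-circle theorem to linear functions in large charts. No tangent cones or solitons are needed, and uniformization follows as a corollary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Yau's uniformization conjecture asks whether positive bisectional curvature forces a complete noncompact K\"ahler manifold to be biholomorphic to $\C^n$. A proof has recently been announced in \cite{OAI26}; it plays no role here. For nonnegative bisectional curvature and \emph{maximal volume growth}, that is, $\lim_{r\to\infty}r^{-2n}\Vol B(p,r)>0$, there are two earlier proofs. Liu \cite{Liu19} works with holomorphic functions of polynomial growth. Chau-Tam \cite{CT06} and Lee-Tam \cite{LT20} work with the K\"ahler-Ricci flow. Each method attaches $n$ numbers to the manifold, and Yang \cite{Yang13} conjectured how they are related.

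Throughout, $(M^n,g)$ is a connected complete noncompact K\"ahler manifold with nonnegative bisectional curvature, and $p\in M$. For a nonzero holomorphic function or $n$-form $s$, put
$$
\deg s=\limsup_{x\to\infty}\frac{\log\|s(x)\|}{\log d(x,p)}.
$$
Let $\cO_P(M)$ be the ring of holomorphic functions of polynomial growth. With $S$ the scalar curvature, put
$$
\ASCD(M,g)=\limsup_{r\to\infty}\frac{r^2}{\Vol B(p,r)}\int_{B(p,r)}S\,dV.
$$

\begin{definition}[\cite{Yang13}]
$D_{\min}$ is the infimum of the degrees of nonzero holomorphic $n$-forms on $M$. The number $d^{(i)}_{\min}(p)$ is the infimum of $\deg f_i$ over all tuples $(f_1,\dots,f_n)$ in $\cO_P(M)$ that are local coordinates at $p$ and satisfy $\deg f_1\le\dots\le\deg f_n$. An infimum over the empty set is $+\infty$.
\end{definition}

The first of Y.~Shi's two theorems is the following.

\begin{theorem}[Theorem 1.6 in \cite{Shi25}]\label{thm:A}
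If the universal cover of $M$ does not split, then
$$
D_{\min}=\sum_{i=1}^n d^{(i)}_{\min}(p)-n .
$$
The formula also holds whenever $M$ has maximal volume growth.
\end{theorem}

\begin{remark}\label{rem:split}
``Does not split'' means that the cover is not a product of two K\"ahler manifolds of positive dimension. For $n=1$ it must also be read as excluding the flat cylinder, whose cover splits in the Riemannian sense. On the cylinder $D_{\min}=0$ and $d^{(1)}_{\min}=+\infty$.
\end{remark}

The second theorem concerns the flow provided by the next result.

\begin{theorem}[Theorem 1.5 in \cite{LT20}, Corollary 1 in \cite{Ni05}, Theorem 2.1 in \cite{CT06}]\label{thm:flow}
Suppose $M$ has maximal volume growth. Then
$$
\frac{\partial g(t)}{\partial t}=-\Ric(g(t)),\qquad g(0)=g,
$$
has a smooth complete K\"ahler solution on $M\times[0,\infty)$ with nonnegative bisectional curvature. For some constants $c,C>0$, it satisfies $\|\Rm(g(t))\|\le C/t$ for $t>0$ and $\operatorname{inj}(M,g(t))\ge c\sqrt t$ for $t\ge1$.
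\end{theorem}

This solution is unique by \cite{Lee25}. Let $\lambda_1(p,t)\le\dots\le\lambda_n(p,t)$ be the eigenvalues of $\Ric(g(t))$ at $p$. The limits $\mu_i(p)=\lim_{t\to\infty}t\lambda_i(p,t)$ exist by \cite{CT06}, or by Lemma \ref{lem:lyap} below.

\begin{theorem}[Theorem 1.11 in \cite{Shi25}]\label{thm:B}
Suppose $M$ has maximal volume growth. Then:

(1) $\mu_i=\mu_i(p)$ does not depend on $p$.

(2) $d^{(i)}_{\min}(p)=1+\mu_i$ for $1\le i\le n$.

(3) $\ASCD(M,g(t))$ does not depend on $t\geq 0$.
\end{theorem}

Yang had obtained part (1), and had treated expanding solitons; see the account in \cite[Section 1]{Shi25}. Shi reduces part (2) to the soliton case by identifying the tangent cone of a limiting soliton with a tangent cone of $M$. That argument uses Liu's uniformization theorem and the structure of the cones \cite{Liu19,Lott21}. For Theorem \ref{thm:A} and part (3), Shi also uses Liu's results on the limiting volume form and on $\ASCD$ \cite{Liu24}.

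We replace this theory by one formula on $M$ itself. Write $\|\cdot\|_t$ for the norm of $g(t)$.

\begin{theorem}\label{thm:C}
Suppose $M$ has maximal volume growth, and let $\xi$ be a nonzero $(1,0)$-covector at $p$. Then $\mu(\xi)=\lim_{t\to\infty}\log\|\xi\|_t^2/\log t$ exists, and
$$
\min\{\deg f\mid f\in\cO_P(M),\ df(p)=\xi\}=1+\mu(\xi).
$$
\end{theorem}

The flow gives a holomorphic chart of size $\sqrt t$ around $p$. In this chart, the linear function with differential $\xi$ already has the right size. The only difficulty is that a normalized limit of these functions may have zero differential at $p$, and Lemma \ref{lem:ext} removes it. Theorem \ref{thm:A} then comes from the mean value inequality in the same charts. The inverse function theorem gives the remaining statement of \cite{Shi25} on this subject.

\begin{corollary}[cf.\ Corollary 1.12 in \cite{Shi25}]\label{cor:bridge}
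Suppose $M$ has maximal volume growth. Then $T^{1,0}_pM$ has a basis $v_1,\dots,v_n$ with $\|v_i\|_t^2=t^{-\mu_i+o(1)}$. For every such basis there is a biholomorphism $(f_1,\dots,f_n):M\to\C^n$ with $\deg f_i=d^{(i)}_{\min}$ and $\frac{\partial}{\partial f_i}(p)=v_i$.
\end{corollary}

The charts and the Lyapunov viewpoint come from Chau-Tam \cite{CT06}. Passing from local to global holomorphic functions by the three-circle theorem is Liu's method \cite{Liu16c}, and Donaldson-Sun \cite{DS17} use related arguments with bases adapted to growth. What we add is the correction in Lemma \ref{lem:ext}, which retains both the differential and the sharp degree, and the direct deductions from it.

Section \ref{sec:2} lists the standard facts we use. Theorems \ref{thm:C} and \ref{thm:B} and Corollary \ref{cor:bridge} are proved in Section \ref{sec:3}, and Theorem \ref{thm:A} in Section \ref{sec:4}. Section \ref{sec:5} comments on the inputs.

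\section{Preliminary results}\label{sec:2}

We write $B(r)=B_g(p,r)$ and $B_t(r)=B_{g(t)}(p,r)$, and $\B$ is the unit ball of $\C^n$. The letters $c,C$ denote positive constants independent of time and radius.

\subsection{The three-circle theorem}
Put $M_s(r)=\sup_{B(r)}\|s\|$ for a holomorphic function or $n$-form $s\not\equiv0$. Since $\Ric\ge0$, the function $\log\|s\|$ is plurisubharmonic. By the maximum principle, $\deg s=\limsup_{r\to\infty}\log M_s(r)/\log r\ge0$.

\begin{theorem}[Liu \cite{Liu16a}]\label{thm:three}
If $f\not\equiv0$ is holomorphic on $B(R)$, then $\log M_f(r)$ is a convex function of $\log r$ for $0<r\le R$.
\end{theorem}

For $0\ne f\in\cO_P(M)$, the slopes of this convex function increase from $\operatorname{ord}_pf$ to $\deg f$. Hence
\begin{equation}\label{eq:growth}
M_f(r)\le M_f(1)\,r^{\deg f}\qquad(r\ge1).
\end{equation}
Also $\operatorname{ord}_pf\le\deg f$, so the space $\cO_a(M)$ of holomorphic functions of degree at most $a$ (including $0$) is finite dimensional.

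\subsection{Estimates along the flow}

\begin{proposition}\label{prop:std}
The flow of Theorem \ref{thm:flow} has the following properties.

(1) (Shrinking balls, Corollary 3.3 in \cite{ST22}.) $B(r)\subset B_t(r)\subset B(r+C\sqrt t)$.

(2) (W.-X. Shi \cite{Shi89}.) $\|\nabla\Rm\|_t\le Ct^{-3/2}$.

(3) (Cao's Harnack inequality \cite{Cao92}, Theorem 2.1 in \cite{Cao97}.) For $t>0$,
$$
\partial_tR_{i\bar j}+g^{k\bar l}R_{i\bar l}R_{k\bar j}+t^{-1}R_{i\bar j}\ge0 .
$$

(4) (Proposition 1.2 in \cite{TY90}, Proposition 2.1 in \cite{CT06}.) For $t\ge1$ there is a holomorphic embedding $\Phi_t:\B\to M$ with $\Phi_t(0)=p$ and
$$
c\,t\,g_{\C^n}\le\Phi_t^*g(t)\le C\,t\,g_{\C^n}.
$$
The constants do not depend on $p$.
\end{proposition}

The first inclusion in (1) holds because $g(t)$ is nonincreasing. For (3), apply Cao's theorem from time $\varepsilon>0$, when the curvature is bounded, and let $\varepsilon\to0$. Part (4) is the existence of uniform holomorphic charts in bounded geometry, applied to $g(t)/t$. Together, (1) and (4) give
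\begin{equation}\label{eq:chart}
B(c\delta\sqrt t)\subset\Phi_t(\delta\B)\subset B(C\sqrt t)\qquad(t\ge1,\ 0<\delta\le1).
\end{equation}

\section{Proof of Theorem \ref{thm:B}}\label{sec:3}

In this section $M$ has maximal volume growth. Our first lemma is the part of Chau-Tam's Lyapunov theorem \cite[Theorem 1.2]{CT06} that we need. We prove it by the classical logarithmic convexity computation, which avoids their soliton limit.

\begin{lemma}\label{lem:lyap}
The limits $\mu(\xi)$ and $\mu_i(p)$ exist and are nonnegative. For each real $a$, the set $E_a=\{0\}\cup\{\xi\mid\mu(\xi)\le a\}$ is a linear space of dimension $\#\{i\mid\mu_i(p)\le a\}$. In particular, there is a basis of covectors with $\mu(\xi_i)=\mu_i(p)$. Every nonzero $(n,0)$-covector $\Omega$ at $p$ satisfies
\begin{equation}\label{eq:det}
\|\Omega\|_t^2=t^{\sum_i\mu_i(p)+o(1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(t)=\|\xi\|_t^2$, and let $w(t)$ be the $(1,0)$-vector dual to $\xi$ for $g(t)$. Then $w'=\Ric w$ and $h'=\Ric(w,\bar w)$. By Proposition \ref{prop:std} (3) and Cauchy-Schwarz,
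$$
h''=(\partial_t\Ric)(w,\bar w)+2\|\Ric w\|_t^2\ge\|\Ric w\|_t^2-\frac{h'}{t}\ge\frac{(h')^2}{h}-\frac{h'}{t}.
$$
This says that $N_\xi(t)=th'/h$ is nondecreasing. Since $0\le N_\xi\le C$, it has a limit, and integration shows that this limit is $\mu(\xi)$. The triangle inequality shows that $E_a$ is a linear space.

Now $N_\xi(t)$ is the Rayleigh quotient of $t\Ric(p,t)$, so
$$
t\lambda_i(p,t)=\min_{\dim W=i}\ \max_{0\ne\xi\in W}N_\xi(t).
$$
Thus $t\lambda_i(p,t)$ is nondecreasing and bounded. Let $K_t$ be the set of $i$-planes $W$ such that $N_\xi(t)\le a$ for all nonzero $\xi\in W$. These are compact subsets of the Grassmannian, decreasing in $t$. Therefore
$$
\mu_i(p)\le a\iff\text{every }K_t\ne\varnothing\iff\bigcap_tK_t\ne\varnothing\iff\dim E_a\ge i.
$$
Any basis adapted to the filtration $(E_a)$ serves as $(\xi_i)$. Finally, \eqref{eq:det} follows from $t\frac{d}{dt}\log\|\Omega\|_t^2=\sum_it\lambda_i(p,t)$.
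\end{proof}

The next lemma is the main step. It uses only Theorem \ref{thm:three}.

\begin{lemma}\label{lem:ext}
Let $a\ge0$, and let $\xi$ be a nonzero $(1,0)$-covector at $p$. Suppose there are radii $R_k\to\infty$ and holomorphic functions $f_k$ on $B(R_k)$ with
\begin{equation}\label{eq:adm}
df_k(p)=\xi,\qquad M_{f_k}(R_k)\le R_k^{a+o(1)}.
\end{equation}
Then there is $f\in\cO_a(M)$ with $df(p)=\xi$.
\end{lemma}

\begin{proof}
Call a sequence $(f_k,R_k)$ admissible if $R_k\to\infty$ and \eqref{eq:adm} holds. The space $Z=\{h\in\cO_a(M)\mid dh(p)=0\}$ is finite dimensional. Choose a subspace $W\subset Z$ of largest dimension such that some admissible sequence is orthogonal to $W$ in $L^2(B(1))$. This is possible because $W=0$ qualifies. Let $(f_k,R_k)$ be such a sequence.

Put $m_k=M_{f_k}(1)$. The Cauchy estimate at $p$ gives $m_k\ge c$. By Theorem \ref{thm:three}, for $1<r<R_k$,
\begin{equation}\label{eq:slope}
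\frac{\log(M_{f_k}(r)/m_k)}{\log r}\le b_k:=\frac{\log(M_{f_k}(R_k)/m_k)}{\log R_k}\le a+o(1).
\end{equation}
After passing to a subsequence, $f_k/m_k$ converges locally uniformly to some $h\in\cO_a(M)$ with $M_h(1)=1$ and $h\perp W$. The covector $dh(p)=\lim\xi/m_k$ is a multiple of $\xi$. If it is nonzero, a multiple of $h$ is the required function.

Suppose instead that $dh(p)=0$, so $h\in Z\setminus W$. Letting first $k\to\infty$ and then $r\to\infty$ in \eqref{eq:slope} gives $\deg h\le\liminf b_k$. Hence, by \eqref{eq:growth},
$$
m_kM_h(R_k)\le m_kR_k^{b_k+o(1)}=M_{f_k}(R_k)\,R_k^{o(1)}\le R_k^{a+o(1)}.
$$
The $L^2(B(1))$ coefficient $c_k=\langle f_k,h\rangle/\langle h,h\rangle$ satisfies $|c_k|\le Cm_k$. So $(f_k-c_kh,R_k)$ is admissible. It is orthogonal to $W\oplus\C h$, contrary to the choice of $W$.
\end{proof}

\textbf{Proof of Theorem \ref{thm:C}.}
View $\ell_t=\xi\circ d\Phi_t(0)$ as a linear function on $\C^n$. By Proposition \ref{prop:std} (4), its norm $|\ell_t|$ is comparable to $\sqrt t\,\|\xi\|_t=(\sqrt t)^{1+\mu(\xi)+o(1)}$.

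If $f\in\cO_P(M)$ and $df(p)=\xi$, the Cauchy estimate for $f\circ\Phi_t$ and \eqref{eq:chart} give $|\ell_t|\le CM_f(C\sqrt t)$. Thus $\deg f\ge1+\mu(\xi)$.

Conversely, $\ell_t\circ\Phi_t^{-1}$ is holomorphic on $B(c\sqrt t)$, is bounded there by $|\ell_t|$, and has differential $\xi$ at $p$. Apply Lemma \ref{lem:ext} with $a=1+\mu(\xi)$.
\qed

\textbf{Proof of Theorem \ref{thm:B}.}

(1) This is Yang's argument. Integrating Proposition \ref{prop:std} (2) along a minimal $g(t)$-geodesic gives
$$
|t\lambda_i(p,t)-t\lambda_i(q,t)|\le Ct^{-1/2}d_{g(t)}(p,q)\le Ct^{-1/2}d_g(p,q)\to0 .
$$

(2) Apply Theorem \ref{thm:C} to the basis $(\xi_i)$ of Lemma \ref{lem:lyap}. This gives functions in $\cO_P(M)$ that are local coordinates at $p$ and have degrees $1+\mu_1,\dots,1+\mu_n$. Conversely, let $(f_1,\dots,f_n)$ be any tuple as in the definition of $d^{(i)}_{\min}(p)$. By Theorem \ref{thm:C}, the independent covectors $df_1(p),\dots,df_i(p)$ lie in $E_{\deg f_i-1}$. Lemma \ref{lem:lyap} then gives $\mu_i\le\deg f_i-1$.

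(3) We integrate by parts as in the Chern-Levine-Nirenberg inequality \cite{CLN69}. Let $\omega_t$ and $\rho_t\ge0$ be the K\"ahler and Ricci forms of $g(t)$. Put $\sigma_t=\operatorname{tr}_{\omega_t}\rho_t$, so that $\sigma_t\omega_t^n=n\rho_t\wedge\omega_t^{n-1}$. It suffices to show that
$$
A_j(t)=\limsup_{r\to\infty}r^{2j-2n}\int_{B_t(r)}\rho_t^j\wedge\omega_t^{n-j},\qquad j=0,1,
$$
do not depend on $t$. Indeed, $A_0$ is a limit by Bishop-Gromov, $A_0(0)>0$, and $\ASCD$ is a dimensional constant times $A_1/A_0$.

Fix $t_1>0$ and $0<\varepsilon<1$, and take $r$ so large that $T=\varepsilon^2r^2\ge\max(1,t_1)$. Below, $C$ is independent of $\varepsilon$. For each $R>0$ there is a smooth function $0\le\phi_R\le1$, equal to $1$ on $B_T(R)$ and compactly supported in $B_T(R+\sqrt T)$, with
$$
\pm\ddb\phi_R\le CT^{-1}\omega_T .
$$
To obtain it, take a uniform partition of unity by small balls for the bounded geometry metric $g(T)/T$, and add the members whose supports meet $B_T(R)$. For $0\le t\le T$ and $0\le j\le n$, set
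$$
I_j(t,R)=\int_M\phi_R\,\rho_t^j\wedge\omega_t^{n-j}.
$$

For $0<t\le T$ we have $\rho_t=\rho_T+\ddb u$ with $u=\log(\omega_T^n/\omega_t^n)$. The curvature bound gives $|u|\le CL$, where $L=1+\log(T/t)$. It also gives $\rho_T\le CT^{-1}\omega_T$, and we know $\omega_T\le\omega_t$. Hence, for $j<n$,
$$
I_{j+1}(t,R)=\int_M(\phi_R\,\rho_T+u\,\ddb\phi_R)\wedge\rho_t^j\wedge\omega_t^{n-j-1}
\le\frac{CL}{T}\,I_j(t,R+\sqrt T).
$$
For $R\le3r$, Proposition \ref{prop:std} (1) and Bishop's inequality give $I_0(t,R)\le Cr^{2n}$. Consequently $I_1(t,R)\le C(L/T)r^{2n}$ for $R\le2r$, and $I_2(t,r)\le C(L/T)^2r^{2n}$.

Since $\partial_t\omega_t=-\rho_t$ and $\partial_t\rho_t=\ddb\sigma_t$, at $R=r$ we have
$$
\partial_tI_0=-nI_1,\qquad
\partial_tI_1=\int_M\sigma_t\,\ddb\phi_r\wedge\omega_t^{n-1}-(n-1)I_2,
$$
with no last term if $n=1$. The integral is at most $CT^{-1}I_1(t,r+\sqrt T)$ in absolute value. So $|\partial_tI_j(t,r)|\le C(L/T)^{j+1}r^{2n}$ for $j=0,1$. As $L^2$ is integrable at $t=0$, for fixed $\varepsilon$ and $t_1$ we obtain
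$$
I_j(t_1,r)-I_j(0,r)=O(r^{2n-2j-2}\log^2r)=o(r^{2n-2j}).
$$
For both $t=0$ and $t=t_1$, the function $\phi_r$ equals $1$ on $B_t(r)$ and vanishes outside $B_t((1+C\varepsilon)r)$, by Proposition \ref{prop:std} (1). Thus each of $A_j(0)$ and $A_j(t_1)$ is at most $(1+C\varepsilon)^{2n}$ times the other. Let $\varepsilon\to0$.
\qed

\textbf{Proof of Corollary \ref{cor:bridge}.}
Let $(v_i)$ and $(\xi_i)$ be dual bases, and put $\Omega=\xi_1\wedge\dots\wedge\xi_n$. We have $\|v_i\|_t\|\xi_i\|_t\ge1$. Cramer's rule and Hadamard's inequality give
$$
\|\xi_i\|_t\le C\|\Omega\|_t\prod_{j\ne i}\|v_j\|_t,\qquad
\|v_i\|_t\le C\|\Omega\|_t^{-1}\prod_{j\ne i}\|\xi_j\|_t .
$$
By \eqref{eq:det}, $\|v_i\|_t^2=t^{-\mu_i+o(1)}$ for all $i$ if and only if $\mu(\xi_i)=\mu_i$ for all $i$. Lemma \ref{lem:lyap} therefore provides such a basis. Given any such basis, Theorem \ref{thm:C} gives functions $f_i$ with $f_i(p)=0$, $df_i(p)=\xi_i$ and degree $d_i=1+\mu_i$. It remains to show that $F=(f_1,\dots,f_n)$ is bijective.

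Put $R=\sqrt t$ and
$$
G_t=(R^{-d_1}f_1,\dots,R^{-d_n}f_n)\circ\Phi_t:\B\to\C^n .
$$
By \eqref{eq:growth} and \eqref{eq:chart}, $|G_t|\le C$. So the first and second derivatives of $G_t$ are uniformly bounded on $\frac12\B$. By \eqref{eq:det},
$$
|\det dG_t(0)|\ge cR^{\,n-\sum d_i}\|\Omega\|_t=R^{o(1)}.
$$
Hence $\Lambda=1+\|dG_t(0)^{-1}\|=R^{o(1)}$. Let $\delta=c/\Lambda$ with $c$ small and fixed. On $\delta\B$, the differential of $dG_t(0)^{-1}G_t$ is within $\frac12$ of the identity. By the contraction principle, $G_t$ is injective on $\delta\B$, and $G_t(\delta\B)\supset\frac{\delta}{2\Lambda}\B\supset\delta^2\B$.

Thus $F$ is injective on $B(c\delta R)$ by \eqref{eq:chart}. Since all $d_i\ge1$, also $F(M)\supset\delta^2R\,\B$. Both radii are $R^{1+o(1)}$ and tend to infinity.
\qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:4}

\textbf{Maximal volume growth.}
By Theorem \ref{thm:B}, we must show that $D_{\min}=\sum_i\mu_i$.

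Take $f_1,\dots,f_n$ of degrees $1+\mu_i$ with independent differentials at $p$. The gradient estimate \cite{CY75} gives $\sup_{B(r)}\|df_i\|\le Cr^{-1}M_{f_i}(2r)\le Cr^{\mu_i}$ for $r\ge1$. So the nonzero form $df_1\wedge\dots\wedge df_n$ has degree at most $\sum_i\mu_i$.

Conversely, let $s$ be a nonzero holomorphic $n$-form of finite degree. Neither $\deg s$ nor $\mu_i$ depends on the base point, so we may assume $s(p)\ne0$. Write $\Phi_t^*s=u_t\,dz^1\wedge\dots\wedge dz^n$. The measure $\|s\|^2dV$ is a constant multiple of $s\wedge\bar s$, and so \emph{does not depend on the metric}. Proposition \ref{prop:std} (4), the Euclidean mean value inequality, \eqref{eq:chart} and Bishop's inequality now give
$$
c\,t^n\|s(p)\|_t^2\le|u_t(0)|^2\le C\int_\B|u_t|^2\le C\int_{B(C\sqrt t)}\|s\|_g^2\,dV_g\le C\,t^nM_s(C\sqrt t)^2 .
$$
By \eqref{eq:det}, this yields $t^{\sum_i\mu_i+o(1)}\le t^{\deg s+o(1)}$. Hence $\deg s\ge\sum_i\mu_i$.

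\textbf{Nonmaximal volume growth.}
Here both sides are infinite, and we follow the argument of \cite{Shi25}. Liu \cite[Theorem 2]{Liu16b} proved that if the universal cover does not split and $\cO_P(M)\ne\C$, then $M$ has maximal volume growth. So $\cO_P(M)=\C$ and every $d^{(i)}_{\min}$ is $+\infty$. Suppose, for a contradiction, that some nonzero holomorphic $n$-form $s$ has finite degree.

The function $u=\log(1+\|s\|^2)$ is smooth, nonnegative and plurisubharmonic, with at most logarithmic growth. Let $u_\tau$ solve the heat equation of $g$ with initial value $u$. By Ni-Tam \cite[Theorem 0.1 and Corollary 1.4]{NT03}, for small $\tau>0$ the function $u_\tau$ has the same properties, and the kernel of $\ddb u_\tau$ is a parallel distribution. Since the cover does not split, $u_\tau$ is either strictly plurisubharmonic or pluriharmonic.

A nonnegative pluriharmonic function on $M$ is constant \cite{CY75}. If $u_\tau$ were constant for all small $\tau$, then $\|s\|$ would be a positive constant. This forces $\Ric=0$, so $M$ would be flat. Then $M$ is $\C$ or a flat cylinder, and both are excluded (Remark \ref{rem:split}). So we can fix a strictly plurisubharmonic $u_\tau$.

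Choose local coordinates $z$ centred at $p$, and a cutoff $\chi$ supported in the chart and equal to $1$ near $p$. For large $A$, the weight $\psi=Au_\tau+(2n+2)\chi\log|z|$ satisfies $\Ric+\ddb\psi\ge\gamma\,\omega$ for some positive continuous function $\gamma$. The $L^2$ estimate on complete K\"ahler manifolds \cite[Th\'eor\`eme 5.1]{Dem82} gives a solution of $\bar\partial w=\bar\partial(\chi z^1)$ with
$$
\int_M|w|^2e^{-\psi}\le C\int_M\gamma^{-1}\|\bar\partial(\chi z^1)\|^2e^{-\psi}<\infty .
$$
The pole of $\psi$ forces $dw(p)=0$, so $f=\chi z^1-w$ is holomorphic and nonconstant. Since $\psi$ has logarithmic growth, $\int_{B(r)}|f|^2$ grows at most polynomially. The mean value inequality \cite{LS84} gives
$$
M_f(r)^2\le\frac{C}{\Vol B(2r)}\int_{B(2r)}|f|^2 .
$$
So $f\in\cO_P(M)$, a contradiction. Therefore $D_{\min}=+\infty$.
\qed

\section{Further discussion}\label{sec:5}

1. In the case of maximal volume growth, the one deep input is the existence of the flow, Theorem \ref{thm:flow}. It is needed to state Theorem \ref{thm:B}, and \cite{Shi25} uses it as well. Liu's volume growth theorem, the Ni-Tam theorem and the global $L^2$ estimate are invoked only for the case $+\infty=+\infty$ of Theorem \ref{thm:A}.

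2. Yang's conjectures also express the asymptotic volume ratio and $\ASCD$ in terms of the $d^{(i)}_{\min}$. Those two formulas are due to Liu \cite{Liu24}. They are neither used nor reproved here.

3. Theorem \ref{thm:three} holds under nonnegative holomorphic sectional curvature \cite{Liu16a}. Lemma \ref{lem:ext} therefore holds in that generality too, with no condition on volume growth.

\begin{thebibliography}{Yang13}

\bibitem[Cao92]{Cao92} H.-D. Cao, \emph{On Harnack's inequalities for the K\"ahler-Ricci flow}, Invent. Math. \textbf{109} (1992), 247--263.

\bibitem[Cao97]{Cao97} H.-D. Cao, \emph{Limits of solutions to the K\"ahler-Ricci flow}, J. Differential Geom. \textbf{45} (1997), 257--272.

\bibitem[CT06]{CT06} A. Chau and L.-F. Tam, \emph{On the complex structure of K\"ahler manifolds with nonnegative curvature}, J. Differential Geom. \textbf{73} (2006), 491--530.

\bibitem[CY75]{CY75} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

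\bibitem[CLN69]{CLN69} S.-S. Chern, H. Levine and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[DS17]{DS17} S. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. \textbf{107} (2017), 327--371.

\bibitem[Lee25]{Lee25} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, preprint, 2025.

\bibitem[LT20]{LT20} M.-C. Lee and L.-F. Tam, \emph{Chern-Ricci flows on noncompact complex manifolds}, J. Differential Geom. \textbf{115} (2020), 529--564.

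\bibitem[LS84]{LS84} P. Li and R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. \textbf{153} (1984), 279--301.

\bibitem[Liu16a]{Liu16a} G. Liu, \emph{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds}, Duke Math. J. \textbf{165} (2016), 2899--2919.

\bibitem[Liu16b]{Liu16b} G. Liu, \emph{On the volume growth of K\"ahler manifolds with nonnegative bisectional curvature}, J. Differential Geom. \textbf{102} (2016), 485--500.

\bibitem[Liu16c]{Liu16c} G. Liu, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and the finite generation conjecture}, Ann. of Math. (2) \textbf{184} (2016), 775--815.

\bibitem[Liu19]{Liu19} G. Liu, \emph{On Yau's uniformization conjecture}, Camb. J. Math. \textbf{7} (2019), 33--70.

\bibitem[Liu24]{Liu24} G. Liu, \emph{Complete K\"ahler manifolds with nonnegative Ricci curvature}, arXiv:2404.08537.

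\bibitem[Lott21]{Lott21} J. Lott, \emph{Comparison geometry of holomorphic bisectional curvature for K\"ahler manifolds and limit spaces}, Duke Math. J. \textbf{170} (2021), 3039--3071.

\bibitem[Ni05]{Ni05} L. Ni, \emph{Ancient solutions to K\"ahler-Ricci flow}, Math. Res. Lett. \textbf{12} (2005), 633--653.

\bibitem[NT03]{NT03} L. Ni and L.-F. Tam, \emph{Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature}, J. Differential Geom. \textbf{64} (2003), 457--524.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Uniformization of complete K\"ahler manifolds with positive bisectional curvature}, preprint, September 2026, github.com/openai/math.

\bibitem[Shi89]{Shi89} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem[Shi25]{Shi25} Y. Shi, \emph{Minimal degrees, volume growth, and curvature decay on complete K\"ahler manifolds}, arXiv:2511.01263.

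\bibitem[ST22]{ST22} M. Simon and P. M. Topping, \emph{Local control on the geometry in 3D Ricci flow}, J. Differential Geom. \textbf{122} (2022), 467--518.

\bibitem[TY90]{TY90} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature. I}, J. Amer. Math. Soc. \textbf{3} (1990), 579--609.

\bibitem[Yang13]{Yang13} B. Yang, \emph{Some results on gradient Ricci solitons and complete K\"ahler manifolds with nonnegative curvature}, Ph.D. thesis, University of California, San Diego, 2013.

\end{thebibliography}
\end{document}
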